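\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathrm J}

\title{Differential Invariants of Conformal and Projective Surfaces:\\
an Elementary Proof that One Generator Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hubert and Olver proved, with the help of computer algebra, that one
differential invariant generates all the others for generic surfaces in
conformal or projective three-space. We give a short proof that can be
checked by hand. It covers elliptic as well as hyperbolic projective
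surfaces, and shows that any nonconstant invariant is a generator.

\smallskip\noindent
\emph{Key words:} differential invariants; conformal surfaces; projective
surfaces; Gauss--Codazzi equations.

\noindent
\emph{Mathematics Subject Classification:} 53A55; 53A20; 53A31.
\end{abstract}

\section{Introduction}

The local equivalence of surfaces under a Lie group $G$ acting on $\R^3$ is
decided by differential invariants. Let $\J^n$ be the space of $n$-jets of
graphs $u=f(x,y)$, with coordinates $x$, $y$ and $u_{jk}$, $j+k\le n$. A
\emph{differential function} is a smooth function on an open subset of some
$\J^n$. It is a \emph{differential invariant} if it is unchanged by the
elements of $G$ near the identity. In each of the classical geometries, a
surface carries a canonical tangent frame, and differentiation along this
frame gives two operators $\D_1,\D_2$ that send invariants to invariants. A
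set of invariants is \emph{generating} near a jet if, locally, every
differential invariant is a function of finitely many of the iterated
derivatives $\D_JI$ of its members $I$. A property holds \emph{generically}
if it holds over an open dense subset of a jet space of finite order.

How many generators are needed? Olver \cite{Osurf} found that one is enough
for Euclidean and for equi-affine surfaces; see \cite{AV,Ostruct} for later
results of this kind. Hubert and Olver \cite{HO} reached the same conclusion
for the conformal and projective groups, whose invariants had been classified
by Tresse \cite{Tresse}. The purpose of this note is to give a simpler proof
of their two theorems. The second sentence of each statement below is a
strengthening that comes with the proof. In it, \emph{nonconstant} means not
constant on any open set.

\begin{theorem}\label{th:conf}
Near a generic jet, the differential invariants of surfaces in $\R^3$ under
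the conformal group ${\rm SO}(4,1)$ are generated by one invariant of order
three. In fact, any nonconstant differential invariant is a generator
generically on its domain.
\end{theorem}

\begin{theorem}\label{th:proj}
Near a generic jet, elliptic or hyperbolic, the differential invariants of
surfaces in $\R^3$ under the projective group ${\rm PSL}(4)$ are generated by
one invariant of order four. In fact, any nonconstant differential invariant
is a generator generically on its domain.
\end{theorem}

The proof in \cite{HO} rests on equivariant moving frames \cite{FO}, their
recurrence formulae and syzygies, and differential elimination by computer.
In the projective case the result of the elimination was too long to print.
We keep the division of that proof into two steps: the coefficients
$\phi,\psi$ of the commutator $[\D_2,\D_1]$ are shown to generate, and are
then recovered from one invariant by Olver's commutator trick \cite{Osurf}.

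The difficulty lies in the first step, which we treat differently. We use
coordinates along the lines of curvature or the asymptotic lines, so that
derivatives commute. We calculate modulo everything determined by the tangent
frame, so that the long inhomogeneous terms are never written down. What
remains is one linear equation in one unknown in the conformal case, and
three linear equations in three unknowns in the projective case. One explicit
surface in each geometry shows that these are generically nonsingular.

The geometry behind this step is classical. A non-isothermic surface is
determined up to conformal maps by its conformal Hopf differential
\cite{BPP}, and a generic projective surface admits no projective deformation
in the sense of Fubini and Cartan \cite{Cartan,Fer}. The frames we use are
also classical \cite{BPP,Wil}, as is the closing of the projective
Gauss--Codazzi equations by a third unknown; compare \cite[Section~3]{Fer}.
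Our contribution is the short passage from these ideas to the generation
theorems, including the verification of genericity. We assume neither the
rigidity theorems nor any result of \cite{HO}.

\section{Invariant derivations and adapted coordinates}\label{sec:ops}

We first recall the operators $\D_1,\D_2$.

In \emph{conformal geometry}, call a jet \emph{regular} if it is not umbilic.
Let $k_1>k_2$ be the principal curvatures and $e_1,e_2$ the unit principal
vectors, and put
\[
\mu=\tfrac12(k_1-k_2),\qquad \D_i=\mu^{-1}e_i .
\]
A conformal map with stretch factor $\lambda$ preserves the principal
directions and divides $\mu$ by $\lambda$, so these operators are invariant.
They depend on the $2$-jet and are determined up to order and signs.

In \emph{projective geometry}, let $r$ be a lift of the surface to $\R^4$,
that is, a nonvanishing multiple of $(1,x,y,u)$. Near a nonparabolic point
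choose vector fields $v_1,v_2$ along the two asymptotic directions, complex
conjugate if the point is elliptic. They define functions $\beta,\gamma$,
independent of the lift, by
\[
v_1^2r=\beta\,v_2r \pmod{r,\ v_1r},\qquad
v_2^2r=\gamma\,v_1r \pmod{r,\ v_2r}.
\]
Call the jet \emph{regular} if $\beta\gamma\ne0$. Passing to $av_1,bv_2$
replaces $\beta,\gamma$ by $a^2\beta/b$, $b^2\gamma/a$. We let $\D_1,\D_2$ be
the fields for which $\beta=\gamma=1$, given by $a^3=1/(\beta^2\gamma)$ and
$b=a^2\beta$. They depend on the $3$-jet and are determined up to order and
the substitution $(\varepsilon\D_1,\varepsilon^2\D_2)$ with
$\varepsilon^3=1$. At hyperbolic points they can be taken real. At elliptic
points $\D_2=\overline{\D_1}$, and the real invariant operators are the real
and imaginary parts of $\D_1$. A function of complex quantities will mean a
function of their real and imaginary parts.

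In both geometries the regular jets form an open dense set, and the
coefficients of $\D_1,\D_2$ are algebraic functions of the jet, whose
branches are the finitely many choices just listed.

\begin{remark}
Up to a constant linear change, these are the operators of \cite{HO}, which
reduce to the total derivatives $D_x,D_y$ on the cross-section. Indeed, on
the conformal cross-section $u=xy+\cdots$ ours are $(D_x\pm D_y)/\sqrt2$, and
on the projective cross-section $u=xy+\frac16(x^3+y^3)+\cdots$ they are
$-2D_x$, $-2D_y$. So ``generating'' has the same meaning here as there.
\end{remark}

Every finite jet belongs to a polynomial graph, so we need only consider
analytic surfaces, which we complexify when the operators are complex. Taking
first integrals of $\D_2$ and $\D_1$, we obtain \emph{adapted coordinates}
$s,t$ on the surface, in which
\[
\partial_s=A\,\D_1,\qquad \partial_t=B\,\D_2
\]
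for nonvanishing functions $A,B$. The \emph{commutator invariants}
$\phi,\psi$ are defined by
\begin{equation}\label{eq:comm}
[\D_2,\D_1]=\phi\,\D_1+\psi\,\D_2,
\qquad\text{that is,}\qquad A_t=-\phi AB,\quad B_s=\psi AB .
\end{equation}
Differentiating once more gives
\begin{equation}\label{eq:logs}
\frac{(\log A)_{st}}{AB}=-\D_1\phi-\phi\psi,\qquad
\frac{(\log B)_{st}}{AB}=\D_2\psi-\phi\psi ,
\end{equation}
so the left-hand sides do not depend on the choice of adapted coordinates.

Adapted coordinates centered at a point are \emph{normal} if
$A(s,0)=B(0,t)=1$. They are obtained by replacing $s,t$ with
$\int_0^sA(s',0)\,ds'$ and $\int_0^tB(0,t')\,dt'$, and are unique once
$\D_1,\D_2$ are chosen. In the elliptic projective case, uniqueness gives
$t=\bar s$ on the real surface.

Let $\K$ be the ring of polynomials in $A^{\pm1}$, $B^{\pm1}$ and the partial
derivatives of $A$ and $B$. For $R\in\K$, let $R^\circ$ be its value at the
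origin of normal coordinates.

\begin{lemma}\label{lem:normal}
For each $R\in\K$, the quantity $R^\circ$ is a universal polynomial in the
invariants $\D_J\phi$, $\D_J\psi$. If there is one regular jet at which
$R^\circ\ne0$ for every choice of $\D_1,\D_2$, then $R^\circ\ne0$
generically.
\end{lemma}

\begin{proof}
At the origin, $A=B=1$ and $\partial_s^mA=\partial_t^mB=0$ for $m\ge1$. By
\eqref{eq:comm}, any other derivative of $A$ or $B$ of order $m$ is a
derivative of order $m-1$ of $-\phi AB$ or $\psi AB$. Since
$\partial_s=A\D_1$ and $\partial_t=B\D_2$, it is a polynomial in the
$\D_J\phi$, $\D_J\psi$ and the derivatives of $A,B$ of order less than $m$.
Induction on $m$ proves the first assertion.

It follows that $R^\circ$ is an algebraic function of a finite jet. Its
product over all choices of $\D_1,\D_2$ is single-valued, hence rational. By
hypothesis this rational function is not zero, so it is nonzero on an open
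dense set of real jets.
\end{proof}

In particular, one hyperbolic example establishes genericity among elliptic
jets too.

We call a quantity \emph{known} if it is given by one and the same element of
$\K$ for all regular surfaces and all adapted coordinates, and we write
\[
f\equiv g \quad\text{when $f-g$ is known.}
\]
Such congruences can be added, differentiated with respect to $s$ or $t$, and
multiplied by known quantities.

\section{Generating differential invariants}

Both groups act linearly on homogeneous coordinates: the projective group on
$\R^4$, and the conformal group on the light cone in $\R^5$ recalled in
Section~\ref{sec:conf}. In either case a lift of the surface is a
nonvanishing multiple of a vector beginning with $(1,x,y,u)$. By a
\emph{frame} we mean a rule that assigns, to a regular surface with adapted
coordinates, an invertible matrix $F(s,t)$ whose first column is a lift. We
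require its value $F[z]$ at the origin of normal coordinates to be a
continuous function of a finite jet $z$ of the surface, and
$F[z_0]F[z]^{-1}$ to represent an element of $G$ for $z$ near $z_0$.

\begin{proposition}\label{prop:frame}
Let $F$ be a frame and $\Delta\in\K$. Suppose that, wherever $\Delta\ne0$,
the entries of $F^{-1}F_s$ and $F^{-1}F_t$ are given by fixed elements of
$\K[\Delta^{-1}]$. Then $\{\phi,\psi\}$ is generating near every regular jet
$z_0$ at which $\Delta^\circ\ne0$.
\end{proposition}

\begin{proof}
Take a surface $S$ with jet $z$ near $z_0$, use normal coordinates, and let
$Y$ be the first column of $F$. The ring $\K[\Delta^{-1}]$ is closed under
differentiation, so by induction $\partial_s^j\partial_t^kY=Fw_{jk}$ for
fixed vectors $w_{jk}$ with entries in that ring. Put $g=F[z_0]F[z]^{-1}$.
The surface $gS$ has the lift $gY$, whose derivatives at the origin are
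$F[z_0]\,w_{jk}^\circ$. By Lemma~\ref{lem:normal}, these are rational
functions of the $\D_J\phi$ and $\D_J\psi$ evaluated at $z$. By the chain
rule, so are the coordinates $x,y,u_{jk}$ of the jet $g\cdot z$. Since $g$ is
near the identity, every differential invariant $I$ satisfies
$I(z)=I(g\cdot z)$, and this is the required expression for $I$.
\end{proof}

The next statement is the commutator trick of \cite{Osurf}, together with a
check that it always applies.

\begin{proposition}\label{prop:trick}
If $I$ is a nonconstant differential invariant, then generically $\phi$ and
$\psi$ are rational functions of the $\D_JI$.
\end{proposition}

\begin{proof}
Applying the commutator \eqref{eq:comm} to $I$ and to $\D_1I$ gives two
linear equations for $\phi,\psi$, with determinant
\[
\Theta=\D_1I\cdot\D_2\D_1I-\D_2I\cdot\D_1^2I .
\]
We must show that $\Theta$ does not vanish on any open set. For a
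differential function $f$ of order at most $n$, define its symbol to be the
polynomial
$\sigma_n(f)=\sum_{j+k=n}(\partial f/\partial u_{jk})\,\zeta_1^j\zeta_2^k$.
Write $\D_i=a_iD_x+b_iD_y$. The linear forms $\ell_i=a_i\zeta_1+b_i\zeta_2$
are independent, and $\sigma_{n+1}(\D_if)=\ell_i\,\sigma_n(f)$ whenever $n$
is at least the order of the coefficients $a_i,b_i$.

After shrinking a given open set, we may assume that $I$ has order $n$ there,
with $\sigma_n(I)$ nowhere zero. Rigid motions are transitive on $1$-jets,
and affine maps have open orbits on nonparabolic $2$-jets. As $I$ is
nonconstant, it follows that $n\ge2$ in the conformal case and $n\ge3$ in the
projective case, so the rule for symbols applies. It gives
\[
\sigma_{n+1}(\D_1I)=\ell_1\,\sigma_n(I),\qquad
\sigma_{n+2}(\Theta)=\big((\D_1I)\,\ell_2-(\D_2I)\,\ell_1\big)\,
\ell_1\,\sigma_n(I).
\]
By the first formula, $\D_1I$ does not vanish identically. By the second,
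neither does $\Theta$.
\end{proof}

Nonconstant invariants of the orders required in Theorems~\ref{th:conf}
and~\ref{th:proj} exist near generic jets by the Frobenius theorem, because
\[
\dim\J^3=12>10=\dim{\rm SO}(4,1),\qquad \dim\J^4=17>15=\dim{\rm PSL}(4).
\]
The generators $I_{30}$ and $I_{40}$ used in \cite{HO} are examples. Thus
\emph{to prove either theorem, it remains to find a frame $F$ and an element
$\Delta$ as in Proposition~\ref{prop:frame}, and one jet at which
$\Delta^\circ\neq0$ for every choice of $\D_1,\D_2$.}

\section{Surfaces in conformal geometry}\label{sec:conf}

Give $\R\times\R^3\times\R$ the Lorentz form
$\langle(a,X,b),(a',X',b')\rangle=X\cdot X'-ab'-a'b$. The conformal group
acts on points $X\in\R^3$ through the null lines spanned by
$\hat X=(1,X,\frac12|X|^2)$. Let $X(s,t)$ be a regular surface in adapted
coordinates. Its unit normal $\nu$ satisfies $\nu_s=-k_1X_s$ and
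$\nu_t=-k_2X_t$. Put
\[
Y=\mu\hat X,\qquad \xi=(0,\nu,\nu\cdot X)+\tfrac12(k_1+k_2)\hat X .
\]
The vectors $Y_s,Y_t,\xi$ are orthogonal to each other and to the null vector
$Y$, and their squared lengths are $A^2,B^2,1$. Let $N$ be the null vector
orthogonal to these three with $\langle Y,N\rangle=1$. Then
$F=(Y,Y_s,Y_t,\xi,N)$ is a frame, since the columns of
$F[z]=(Y,\D_1Y,\D_2Y,\xi,N)$ are differential functions with constant Gram
matrix.

Differentiating $\xi$ gives
\begin{equation}\label{eq:xi}
\xi_s=-Y_s+c_1Y,\qquad \xi_t=Y_t+c_2Y
\end{equation}
for some functions $c_1,c_2$. The identity $\xi_{st}=\xi_{ts}$ reads
$2Y_{st}=c_1Y_t-c_2Y_s+(c_{1,t}-c_{2,s})Y$. Pairing it with $Y_t$ and $Y_s$,
we find $c_1=2B_s/B$ and $c_2=-2A_t/A$, and hence
\begin{equation}\label{eq:Yst}
Y_{st}=\frac{A_t}{A}Y_s+\frac{B_s}{B}Y_t+hY,\qquad h=(\log AB)_{st}.
\end{equation}
Set $p=\langle Y_{ss},N\rangle$ and $q=\langle Y_{tt},N\rangle$.
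Differentiating the scalar products of the columns of $F$ yields the
remaining derivatives:
\begin{equation}\label{eq:confframe}
\begin{aligned}
Y_{ss}&=\frac{A_s}{A}Y_s-\frac{AA_t}{B^2}Y_t+A^2(\xi-N)+pY,\quad&
N_s&=-\frac{p}{A^2}Y_s-\frac{h}{B^2}Y_t-c_1\xi,\\
Y_{tt}&=\frac{B_t}{B}Y_t-\frac{BB_s}{A^2}Y_s-B^2(\xi+N)+qY,&
N_t&=-\frac{h}{A^2}Y_s-\frac{q}{B^2}Y_t-c_2\xi .
\end{aligned}
\end{equation}
Every coefficient in \eqref{eq:xi}--\eqref{eq:confframe} is known, apart from
those containing $p$ or $q$.

Put $\rho=B^2/A^2$. Compare the coefficients of $Y_t$ and $Y$ in
$(Y_{ss})_t=(Y_{st})_s$, and that of $Y$ in $(Y_{tt})_s=(Y_{st})_t$. Only the
terms containing $p$ or $q$ matter, and we obtain
\[
p+\frac q\rho\equiv0,\qquad
p_t\equiv\frac{A_t}{A}\Big(p+\frac q\rho\Big)\equiv0,\qquad
q_s\equiv\frac{B_s}{B}(q+\rho p)\equiv0 .
\]
Therefore $(\rho p)_s\equiv0$, that is, $p_s+(\log\rho)_s\,p\equiv0$.
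Differentiating with respect to $t$ and using $p_t\equiv0$ gives
\[
\Delta\,p\equiv0,\qquad\text{where}\quad \Delta=(\log\rho)_{st}.
\]
So $p$ lies in $\K[\Delta^{-1}]$, and so does $q\equiv-\rho p$. This is the
hypothesis of Proposition~\ref{prop:frame}.

For the example, take the tube of radius $1$ around a plane curve with arc
length $s$ and curvature $\kappa(s)$, where $|\kappa|<1$ and $\kappa'\ne0$.
Let $t$ be the angle around the tube, measured from the normal of the curve.
Then $s,t$ are curvature line coordinates, the principal curvatures differ by
$1/(1-\kappa\cos t)\neq0$, and the metric is
$(1-\kappa\cos t)^2ds^2+dt^2$. Hence
\[
\Delta=-2\big(\log(1-\kappa\cos t)\big)_{st}
=-\frac{2\kappa'\sin t}{(1-\kappa\cos t)^2},
\]
which is nonzero at $t=\pi/2$. By \eqref{eq:logs}, the quotient $\Delta/(AB)$
is independent of the adapted coordinates, so it equals $\Delta^\circ$.
Another choice of $\D_1,\D_2$ changes at most its sign. This completes the
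proof of Theorem~\ref{th:conf}.\qed

\section{Surfaces in projective geometry}

Adapted coordinates are now asymptotic coordinates. For any lift $r$, the
determinant $W=\det(r,r_s,r_t,r_{st})$ is nonzero, and
\[
r_{ss}=\alpha r_s+\beta r_t+pr,\qquad r_{tt}=\gamma r_s+\delta r_t+qr .
\]
By Section~\ref{sec:ops}, the coefficients $\beta=A^2/B$ and $\gamma=B^2/A$
are known, as are their inverses. Differentiating the determinant gives
$W_s=2\alpha W$ and $W_t=2\delta W$, while multiplying $r$ by a function $f$
multiplies $W$ by $f^4$. We start from the lift $(1,x,y,u)$ and take
$f=(W_0/W)^{1/4}$, where $W_0$ is the value of $W$ at the base point. The new
lift has constant determinant, so it satisfies Wilczynski's equations
\cite{Wil}
\begin{equation}\label{eq:wil}
r_{ss}=\beta r_t+pr,\qquad r_{tt}=\gamma r_s+qr .
\end{equation}

The matrix $F=(r,r_s,r_t,r_{st})$ is a frame. Indeed, its entries are built
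from derivatives of $x,y,u$ along $\partial_s=A\D_1$ and $\partial_t=B\D_2$,
so the entries of $F[z]$ are differential functions by
Lemma~\ref{lem:normal}. Moreover, $F[z_0]F[z]^{-1}$ is real in the elliptic
case as well. There $t=\bar s$, so $W$ is purely imaginary, $f$ and $r$ are
real, and conjugation only exchanges the two middle columns of $F$.

The derivatives of $F$ are given by \eqref{eq:wil} and its consequences
\begin{equation}\label{eq:third}
\begin{aligned}
r_{sst}&=\beta\gamma\,r_s+(\beta_t+p)\,r_t+(\beta q+p_t)\,r,\\
r_{stt}&=\beta\gamma\,r_t+(\gamma_s+q)\,r_s+(\gamma p+q_s)\,r .
\end{aligned}
\end{equation}
The only integrability condition of this first order system for $F$ is
$(r_{sst})_t=(r_{stt})_s$. Its components along $r_t$, $r_s$ and $r$ are the
projective Gauss--Codazzi equations
\begin{equation}\label{eq:GC}
\begin{aligned}
2p_t+\beta_{tt}&=(\beta\gamma)_s+\beta\gamma_s,\\
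2q_s+\gamma_{ss}&=(\beta\gamma)_t+\gamma\beta_t,\\
p_{tt}+\beta q_t+2\beta_tq&=q_{ss}+\gamma p_s+2\gamma_sp ,
\end{aligned}
\end{equation}
and its component along $r_{st}$ holds identically.

Again we have to determine $p$ and $q$. Equations \eqref{eq:GC} give
\begin{equation}\label{eq:pq}
p_t\equiv0,\qquad q_s\equiv0,\qquad
c:=\beta q_t+2\beta_tq\equiv\gamma p_s+2\gamma_sp .
\end{equation}
Introduce the known quantities
\[
P=\frac{(\log\beta)_{st}}{\beta\gamma},\qquad
Q=\frac{(\log\gamma)_{st}}{\beta\gamma}.
\]
Differentiating $c/\beta=q_t+2(\log\beta)_t\,q$ with respect to $s$, and
$c/\gamma\equiv p_s+2(\log\gamma)_s\,p$ with respect to $t$, we get
\begin{equation}\label{eq:c}
c_s\equiv\frac{\beta_s}{\beta}\,c+2\gamma P\,\beta^2q,\qquad
c_t\equiv\frac{\gamma_t}{\gamma}\,c+2\beta Q\,\gamma^2p .
\end{equation}
Since $(\beta^2q)_t=\beta c$ and $(\gamma^2p)_s\equiv\gamma c$, a further
differentiation gives
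\[
c_{st}\equiv\beta\gamma\,(3Pc+2\beta P_t\,q)+T,\qquad
c_{ts}\equiv\beta\gamma\,(3Qc+2\gamma Q_s\,p)+T,
\]
with the same term
$T=\beta_s\gamma_t\,c/(\beta\gamma)+2\gamma_t\beta^2Pq+2\beta_s\gamma^2Qp$
in both. Hence
\[
E:=3(P-Q)\,c+2\beta P_t\,q-2\gamma Q_s\,p\equiv0 .
\]
By \eqref{eq:pq} and \eqref{eq:c}, each first derivative of $c,q,p$ is
congruent to a linear combination of $c,q,p$ with known coefficients. The
three congruences $E\equiv0$, $E_s\equiv0$, $E_t\equiv0$ therefore take the
form
\[
M\,(c,q,p)^{\mathsf T}\equiv0
\]
for a $3\times3$ matrix $M$ over $\K$. Put $\Delta=\det M$. By Cramer's rule,
$p$ and $q$ lie in $\K[\Delta^{-1}]$, and hence so do all the coefficients in
\eqref{eq:wil} and \eqref{eq:third}. This is the hypothesis of
Proposition~\ref{prop:frame}.

There is no need to expand $\Delta$ in general. On a surface where $P$ and
$Q$ are constant, $E=3(P-Q)c$, and \eqref{eq:c} shows that in any adapted
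coordinates
\[
M=3(P-Q)\begin{pmatrix}
1&0&0\\
\beta_s/\beta&2\beta^2\gamma P&0\\
\gamma_t/\gamma&0&2\beta\gamma^2Q
\end{pmatrix}.
\]
By \eqref{eq:logs} and $\beta\gamma=AB$, the functions $P,Q$ are independent
of the adapted coordinates, and another choice of $\D_1,\D_2$ at most
exchanges them. So it is enough to find one surface on which $P$ and $Q$ are
distinct nonzero constants. With $w=s+t>0$, take
\[
\beta=w^2,\qquad \gamma=4w^{-4},\qquad p=6w^{-2}-w,\qquad q=8w^{-5}.
\]
The three equations \eqref{eq:GC} hold, their two sides being equal to
$-24w^{-3}$, $0$ and $28w^{-4}$, respectively. By the Frobenius theorem, the
system \eqref{eq:wil}, \eqref{eq:third} has an analytic solution $F$ equal to
the identity matrix at $(s,t)=(1,0)$. Its first column is the lift of a
regular surface with asymptotic coordinates $s,t$ and with the given
coefficients. On this surface $\beta\gamma=4w^{-2}$, so
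\[
P=-\tfrac12,\qquad Q=1 .
\]
This completes the proof of Theorem~\ref{th:proj}.\qed

\end{document}
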